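\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\oK}{\overline{K}}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
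\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[$L$-functions of Drinfeld cusp forms]{Rationality and transcendence of
the values \\ of $L$-functions of Drinfeld cusp forms \\ at all integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F52; Secondary 11F67, 11J93}

\begin{abstract}
We study the $L$-function that Goss attached to a Drinfeld cusp form, over an
arbitrary global function field. Its value at every integer, critical or not,
is shown to be a rational linear combination of critical periods. When the form
has algebraic coefficients, each non-zero value is transcendental.
\end{abstract}

\keywords{Drinfeld modular forms, non-critical $L$-values, Teitelbaum's
distribution, Hecke operators, transcendence}

\maketitle

\section{Introduction}
A Drinfeld cusp form has a Mellin transform, and we ask what kind of numbers
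its values at the integers are. We answer this for every base field, weight,
and level. The answer differs from the one expected in characteristic zero,
because the integers outside the critical range produce no new numbers.

Let $K$ be a global function field of characteristic $p$ with full constant
field $\FF_q$. Fix a place $\infty$, with residue field of order $q_\infty$,
and let $A \subseteq K$ be the ring of functions with no other pole. We write
$K_\infty$ for the completion, $\CC$ for its completed algebraic closure, and
$\oK$ for the algebraic closure of $K$ in $\CC$. The absolute value is
normalized by $|a| = \#(A/aA) = q^{\deg a}$ for non-zero $a \in A$.

For a non-zero ideal $\fn$ of $A$, let $\Gamma(\fn)$ be the kernel of
$\SL_2(A) \to \SL_2(A/\fn)$. For $k \geq 2$, let $S_k(\fn)$ be the finite
dimensional space of cusp forms of weight $k$ for $\Gamma(\fn)$. Its elements
are rigid analytic functions on $\Omega := \CC \setminus K_\infty$. Choose
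$\tpi \in \CC^\times$ so that $\tpi\fn$ is the lattice of a rank one Drinfeld
$A$-module $\rho$ defined over $\oK$, and put
\[
  \be(z) := \exp_\rho(\tpi z).
\]
Every $f \in S_k(\fn)$ has an expansion
$f = \sum_{n \geq 1} a_n(f)\,\be(z)^{-n}$ at the cusp $\infty$. We call $f$
\emph{arithmetic} if all $a_n(f)$ lie in $\oK$. This does not depend on the
choice of $\tpi$, and the arithmetic forms span $S_k(\fn)$ (see
\cite{Gekeler86}, \cite{Goss80}).

A ball $B = \{x \in K_\infty : |x-a| \leq \varrho\}$, with $a \in K_\infty$ and
$\varrho \in |K_\infty^\times|$, is surrounded by the annulus
$\varrho < |z-a| < q_\infty\varrho$, which lies in $\Omega$. Let $\Res_B$
denote the residue on this annulus. For $\phi$ analytic on the disc
$|z-a| < q_\infty\varrho$, we set
\begin{equation} \label{E:mudef}
  \int_B \phi\,d\mu_f := \Res_B\,\phi(z)f(z)\,dz.
\end{equation}
The residue theorem makes this additive in $B$, so any locally analytic
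function can be integrated over any compact open subset of $K_\infty$. The
distribution $\mu_f$ is due to Teitelbaum~\cite{Teitelbaum}. Goss~\cite{Goss92}
defined the $L$-function of $f$ by integrating over the group $U_1$ of
$1$-units of $K_\infty$:
\[
  L(f,y) := \int_{U_1} x^{y-1}\,d\mu_f(x), \quad y \in \ZZ_p.
\]

The \emph{critical periods} of $f$ are the numbers $\int_B x^i\,d\mu_f$, where
$B$ is a ball and $0 \leq i \leq k-2$. We let
\[
  \cP(f) := \Span_K \biggl( \int_B x^i\,d\mu_f : B \text{ a ball},\
  0 \leq i \leq k-2 \biggr).
\]
Teitelbaum's residue isomorphism shows that $\cP(f)$ is finite dimensional (see
\S\ref{S:prelims}). It contains $L(f,j)$ for the critical integers
$1 \leq j \leq k-1$. At any other integer, Teitelbaum's theory gives $L(f,j)$
only as a limit of elements of $\cP(f)$. Our first result is that the limit
stays in $\cP(f)$.

\begin{theorem} \label{T:Rational}
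Let $f \in S_k(\fn)$. Then $L(f,j) \in \cP(f)$ for every $j \in \ZZ$. More
generally, if $U \subseteq K_\infty$ is compact and open, and all poles of
$R \in K(x)$ lie in $\PP^1(K) \setminus U$, then
\[
  \int_U R(x)\,d\mu_f(x) \in \cP(f).
\]
\end{theorem}

The second result decides which of these numbers are algebraic.

\begin{theorem} \label{T:Trans}
Let $f \in S_k(\fn)$ be arithmetic. Then every non-zero element of
$\Span_{\oK}\cP(f)$ is transcendental over $K$. In particular, for every
$j \in \ZZ$, the value $L(f,j)$ is zero or transcendental.
\end{theorem}

\begin{corollary} \label{C:Main}
Let $f \neq 0$ be arithmetic. Suppose that, for some $\varpi \in \CC^\times$,
the critical periods of $f/\varpi$ lie in a subfield $F$ of $\oK$ containing
$K$. Then $\varpi$ is transcendental, and
\[
  L(f,j) \in F\varpi \quad \text{for all } j \in \ZZ.
\]
\end{corollary}

Such a $\varpi$ exists whenever $f$ is determined up to a scalar by its group,
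weight, type, and Hecke eigenvalues, and then $F$ can be taken to be the field
of eigenvalues. We do not determine which values vanish. However, $L(f,y)$ is
continuous on $\ZZ_p$, so one non-zero value gives a whole arithmetic
progression of them. Our methods say nothing about
$y \in \ZZ_p \setminus \ZZ$.

For classical eigenforms the critical values are governed by two periods
\cite{Manin}, and the values to the right of the critical strip are related to
regulators \cite{DS}. Nothing like Theorem~\ref{T:Rational} is expected there,
and the analogue of Theorem~\ref{T:Trans} is open. In characteristic $p$, the
closest earlier work is that of Teitelbaum and Goss, together with B\"ockle's
theorem that eigenforms give rise to Hecke characters \cite{Bockle}.
Transcendence results are available for Goss's Dirichlet series (e.g.\
\cite{GN}, \cite{Yu}) and for values of modular forms at CM points
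\cite{Chang12}, but they do not concern the Mellin transform. We know of no
earlier general result on $L(f,j)$ at non-critical integers.

Both proofs rest on Proposition~\ref{P:recurrence}, which says that the Hecke
operators force integrals of products of additive functions to satisfy linear
recurrences. For Theorem~\ref{T:Trans} we combine this with a series for the
logarithm of $\rho$ and with Chang's refinement \cite{Chang09} of the criterion
of Anderson, Brownawell, and Papanikolas \cite{ABP}.

\section{Preliminaries on Teitelbaum's distribution} \label{S:prelims}

For $\gamma = \left(\begin{smallmatrix} a & b \\ c & d
\end{smallmatrix}\right) \in \SL_2(K)$, the function
$(f|\gamma)(z) := (cz+d)^{-k}f(\gamma z)$ is a cusp form of some level $\fn'$.
If $U$ and $\gamma U$ are compact open subsets of $K_\infty$, a change of
variables in \eqref{E:mudef} gives
\begin{equation} \label{E:change}
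  \int_{\gamma U} \phi\,d\mu_f
  = \int_U \phi(\gamma x)(cx+d)^{k-2}\,d\mu_{f|\gamma}(x).
\end{equation}
The map $\gamma$ permutes the annuli attached to balls, up to orientation, and
$\phi \mapsto \phi(\gamma x)(cx+d)^{k-2}$ preserves the polynomials of degree
at most $k-2$ over $K$. Hence $\cP(f|\gamma) = \cP(f)$.

Let $|z|_{\mathrm{im}}$ be the distance from $z$ to $K_\infty$. The function
$|f(z)|\,|z|_{\mathrm{im}}^{k/2}$ is $\Gamma(\fn)$-invariant and decays at the
cusps, so it is bounded. Cauchy's inequality then gives a constant $C$,
depending only on $f$, such that
\begin{equation} \label{E:growth}
  \biggl| \int_B (x-a)^i\,d\mu_f \biggr| \leq C\varrho^{\,i+1-k/2},
  \quad i \geq 0,
\end{equation}
for every ball $B$ with center $a$ and radius $\varrho$. It also shows that a
series of analytic functions which converges uniformly on
$|z|_{\mathrm{im}} \leq \varepsilon$, for some $\varepsilon > 0$, can be
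integrated term by term.

The oriented annuli correspond to the oriented edges of the Bruhat-Tits tree.
Thus the critical periods of $f$ form a function on edges, with values in the
dual of the space of polynomials of degree at most $k-2$.

\begin{theorem}[{Teitelbaum~\cite[Prop.~3 \& Thm.~16]{Teitelbaum}}]
\label{T:Teit}
Taking critical periods is an isomorphism from $S_k(\fn)$ onto the space of
$\Gamma(\fn)$-equivariant harmonic cocycles with values in this dual. Each such
cocycle is supported on finitely many $\Gamma(\fn)$-orbits of edges.
\end{theorem}

As $S_k(\fn)$ is finite dimensional, one finite set of orbits supports all of
these cocycles. They are therefore the solutions of a linear system, in
finitely many unknowns, with coefficients in $A$. It follows that the forms
whose critical periods lie in $A$ make up a finitely generated $A$-module
$S_k(\fn;A)$, and that
\begin{equation} \label{E:lattice}
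  S_k(\fn;A) \otimes_A \CC = S_k(\fn).
\end{equation}

Call $P \in A$ \emph{admissible} if $PA$ is a non-zero prime ideal and
$P \equiv 1 \pmod{\fn}$. By the Chebotarev density theorem, infinitely many
prime ideals have an admissible generator. For admissible $P$, the Hecke
operator on $S_k(\fn)$ is
\[
  (T_Pf)(z) := P^{k-1}f(Pz)
  + \frac{1}{P}\sum_{b \in \fn/P\fn} f\biggl(\frac{z+b}{P}\biggr).
\]
(Many authors multiply this by $P$.) For locally analytic $\phi$ with compact
support, \eqref{E:mudef} gives
\begin{equation} \label{E:hecke}
  \int \phi\,d\mu_{T_Pf} = P^{k-2}\int \phi(x/P)\,d\mu_f
  + \sum_{b \in \fn/P\fn} \int \phi(Px-b)\,d\mu_f.
\end{equation}
So $T_P$ preserves $S_k(\fn;A)$. By \eqref{E:lattice}, it is annihilated by a
monic polynomial $\chi_P \in A[X]$.

The distribution $\mu_f$ is invariant under translation by $\fn$. For an
$\fn$-periodic locally analytic function $\phi$ we can therefore define
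\[
  \langle \phi, f \rangle := \int_{\cF} \phi\,d\mu_f,
\]
where $\cF$ is any compact open fundamental domain for $K_\infty/\fn$. Now
$P\cF$ and $\bigcup_b(\cF+b)$ are both fundamental domains for $P\fn$, and
$\bigcup_b P^{-1}(\cF+b)$ is one for $\fn$. Applying \eqref{E:hecke} to the
restriction of $\phi$ to $\cF$, we obtain
\begin{equation} \label{E:heckeper}
  \langle \phi, T_Pf \rangle = \langle \phi(Px), f \rangle
  + P^{k-2} \biggl\langle \sum_{b \in \fn/P\fn}
  \phi\biggl(\frac{x+b}{P}\biggr), f \biggr\rangle.
\end{equation}

We now choose $\cF$. Fix a non-constant $\theta \in A$ and let
$r := \deg\theta$. Let $\bb = (b_1, \dots, b_r)$ be a basis of $\fn$ over
$\FF_q[\theta]$. It is also a basis of $K_\infty$ over
$\FF_q(\!(1/\theta)\!)$. Let $\delta_i(x) \in \FF_q$ be the coefficient of
$b_i\theta^{-1}$ in $x \in K_\infty$, and let $\bdelta$ be the column vector of
the $\delta_i$. Then $x$ is congruent modulo $\fn$ to its fractional part
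\begin{equation} \label{E:frac}
  \{x\} := \sum_{n \geq 0} \theta^{-n-1}\,\bb\,\bdelta(\theta^n x).
\end{equation}
We take $\cF$ to be the set of fractional parts, which is a compact open
$\FF_q$-subspace of $K_\infty$. The functions $\delta_i(\theta^nx)$,
$n \geq 0$, will be called \emph{digits}.

\begin{lemma} \label{L:digits}
Let $U \subseteq K_\infty$ be compact and open, and let $R \in K[x]$. Then
$\int_U R\,d\mu_f$ is a $K$-linear combination of numbers
$\langle \eta\,\{x\}^n, f \rangle$, where $n \geq 0$ and $\eta$ is a product of
digits.
\end{lemma}

\begin{proof}
After cutting $U$ into finitely many pieces and translating them by elements of
$\fn$, we may assume that $U \subseteq \cF$. On $\cF$ we have $x = \{x\}$. The
characteristic function of $U$ depends on finitely many digits, and so it is a
polynomial in them over $\FF_q$.
\end{proof}

\section{Linear recurrences and the proof of Theorem~\ref{T:Rational}}
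\label{S:recurrences}

Let $\cA$ be the $\CC$-vector space of functions $K_\infty \to \CC$ that are
locally analytic, $\FF_q$-linear, and $\fn$-periodic. It contains the digits,
the fractional part, and the functions $\be(x)^{q^l}$. The second term of
\eqref{E:heckeper} vanishes on products of such functions once $P$ is large.
The reason is the familiar vanishing of power sums over $\FF_q$-vector spaces
(see \cite[\S 8.8]{Goss}).

\begin{lemma} \label{L:hecke}
Let $\phi_1, \dots, \phi_s \in \cA$, and let $P$ be admissible with
$\deg P > s$. Then for all $f \in S_k(\fn)$,
\[
  \langle \phi_1(Px)\cdots\phi_s(Px), f \rangle
  = \langle \phi_1\cdots\phi_s, T_Pf \rangle.
\]
\end{lemma}

\begin{proof}
For fixed $x$, the product $\prod_j(\phi_j(x/P) + \phi_j(b/P))$ is a polynomial
of degree at most $s$ in the $\deg P$ coordinates of $b \in \fn/P\fn$ over
$\FF_q$. Each of its monomials omits some coordinate, so its sum over $b$ is
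zero. Now apply \eqref{E:heckeper}.
\end{proof}

In this lemma all $s$ arguments are dilated at once. The next result allows us
to dilate them separately.

\begin{proposition} \label{P:recurrence}
Let $c_1, \dots, c_s \in A$. There is a monic $Q \in \FF_q[\theta][X]$ such
that, for all $f \in S_k(\fn)$ and all $\phi_1, \dots, \phi_s \in \cA$, the
sequence
\[
  M \longmapsto \langle \phi_1(c_1^Mx)\cdots\phi_s(c_s^Mx), f \rangle,
  \quad M \geq 0,
\]
satisfies the linear recurrence with characteristic polynomial $Q$.
\end{proposition}

\begin{proof}
Let $A_s$ be the $s$-th tensor power of $A$ over $\FF_q$. It is a domain,
because $\FF_q$ is the full constant field of $K$. Let $H \subseteq A_s$ be the
$\FF_q$-algebra generated by the elements
\[
  N_P := P \otimes \dots \otimes P, \quad P \text{ admissible},\ \deg P > s.
\]
We claim that $A_s$ is integral over $H$. It suffices to show that a valuation
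$v$ of the fraction field of $A_s$ which is non-negative on $H$ is non-negative
on $A_s$. The restriction $v_j$ of $v$ to the $j$-th copy of $K$ is either
trivial or a place of $K$. Choose an admissible $P$, of degree greater than
$s$, which vanishes at none of the finite places among $v_1, \dots, v_s$. Then
$v_j(P) \leq 0$ for all $j$, with strict inequality if $v_j$ is the place
$\infty$. Since $\sum_j v_j(P) = v(N_P) \geq 0$, no $v_j$ is $\infty$. Thus $v$
is non-negative on each copy of $A$, and the claim follows.

The ring $A$ acts on $\cA$ by dilation of the argument. Hence
$A \otimes_{\FF_q} A_s$ acts on the tensor power $\cA^{\otimes s}$ over $\CC$,
where the first factor $A$ acts by scalars. We pair $\cA^{\otimes s}$ with
$S_k(\fn)$ by multiplying the $s$ functions and integrating. The elements $h$
such that $\langle h\Phi, f \rangle = 0$ for all $\Phi \in \cA^{\otimes s}$ and
all $f$ form an ideal $I$. By Lemma~\ref{L:hecke},
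\[
  \langle \chi_P(N_P)\Phi, f \rangle = \langle \Phi, \chi_P(T_P)f \rangle = 0,
\]
so $\chi_P(N_P) \in I$. Together with the claim, this shows that
$(A \otimes A_s)/I$ is integral over the ring of scalars $A$, and hence over
$\FF_q[\theta]$. Take for $Q$ an equation of integral dependence for
$c_1 \otimes \dots \otimes c_s$.
\end{proof}

\begin{lemma} \label{L:limit}
Let $V$ be a $K$-subspace of $\CC$. If a sequence $(I_M)$ in $V$ converges in
$\CC$ and satisfies a non-trivial linear recurrence with constant coefficients
in $K$, then its limit lies in $V$.
\end{lemma}

\begin{proof}
Write the characteristic polynomial as $(X-1)^eD(X)$, with $D \in K[X]$ and
$D(1) \neq 0$. Let $S$ be the shift operator and put $J := D(S)I$. The sequence
$J$ is killed by $(S-1)^{p^e} = S^{p^e}-1$, so it is periodic. It converges to
$D(1)\lim I_M$, so it is constant. Therefore $\lim I_M = J_0/D(1) \in V$.
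\end{proof}

We apply this to the locally polynomial approximations that underlie
Teitelbaum's integral, which go back to Amice and V\'elu \cite{AV} and
Vishik~\cite{Vishik}.

\begin{proof}[Proof of Theorem~\ref{T:Rational}]
Let $x_0 \in K \setminus U$ and
$\gamma = \left(\begin{smallmatrix} x_0 & -1 \\ 1 & 0
\end{smallmatrix}\right)$. By \eqref{E:change},
\[
  \int_U (x-x_0)^{-n}\,d\mu_f
  = (-1)^n \int_{\gamma^{-1}U} x^{n+k-2}\,d\mu_{f|\gamma}.
\]
The level is arbitrary and $\cP(f|\gamma) = \cP(f)$, so partial fractions
reduce the theorem to the case that $R$ is a polynomial. By
Lemma~\ref{L:digits}, it remains to show that
$\langle \eta\,\{x\}^n, f \rangle \in \cP(f)$ when $\eta$ is a product of
digits.

For $M \geq 0$ put
\[
  \epsilon_M(x) := \theta^{-M}\{\theta^Mx\}, \qquad
  \kappa_M(x) := \{x\} - \epsilon_M(x).
\]
By \eqref{E:frac}, $\kappa_M$ takes values in $K \cap \cF$ and is constant on
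the cosets of $\theta^{-M}\cF$. We expand $\{x\}^n = (\kappa_M+\epsilon_M)^n$
and keep the first terms:
\[
  I_M := \sum_{i=0}^{\min(n,k-2)} \binom{n}{i}
  \langle \eta\,\kappa_M^{n-i}\epsilon_M^i, f \rangle.
\]
On $\cF$, each integrand is locally a polynomial over $K$ of degree at most
$k-2$. Thus $I_M \in \cP(f)$.

To estimate the omitted terms, fix $\varrho_0 \in |K_\infty^\times|$ such that
$\cF$ is a union of balls of radius $\varrho_0$. Divide $\cF$ into balls $B$ of
radius $\varrho_0|\theta|^{-M}$. For large $M$, both $\eta$ and $\kappa_M$ are
constant on each $B$, and they are bounded independently of $M$. If $a \in B$,
then on $B$ we have $\epsilon_M(x) = (x-a)+\epsilon_M(a)$, where
$|\epsilon_M(a)| = O(|\theta|^{-M})$. So \eqref{E:growth} and the ultrametric
inequality give
\[
  \bigl| \langle \eta\,\kappa_M^{n-i}\epsilon_M^i, f \rangle \bigr|
  = O\bigl( |\theta|^{-M(i+1-k/2)} \bigr).
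\]
This tends to $0$ when $i \geq k-1$. Hence
$I_M \to \langle \eta\,\{x\}^n, f \rangle$.

Finally, substituting $\kappa_M = \{x\}-\epsilon_M$ shows that $(I_M)$ is a
$\ZZ$-linear combination of the sequences
\[
  \theta^{-Ml}\,\langle \eta\,\{x\}^{n-l}\{\theta^Mx\}^l, f \rangle,
  \quad 0 \leq l \leq n.
\]
Apply Proposition~\ref{P:recurrence} with $l$ of the $c_j$ equal to $\theta$
and the others equal to $1$. It shows that each of these sequences satisfies a
linear recurrence over $K$. The same is then true of $(I_M)$, and
Lemma~\ref{L:limit} completes the proof.
\end{proof}

\section{Logarithm formulas and the proof of Theorem~\ref{T:Trans}}
\label{S:trans}

The integrals that can be read off from the expansion of $f$ are those of
polynomials in $\be(x)$. Indeed, $w = \be(z)$ identifies $\CC/\fn$ with $\CC$,
maps small discs isomorphically onto discs, and satisfies $dw = \tpi\,dz$. As a
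function of $w$, the form $f$ is analytic outside the compact set
$\be(K_\infty)$. The residue theorem in the $w$-plane gives
\begin{equation} \label{E:coeff}
  \langle \be(x)^n, f \rangle = \frac{a_{n+1}(f)}{\tpi}, \quad n \geq 0.
\end{equation}
We will therefore expand $\{x\}$, which is $\tpi^{-1}$ times a logarithm of
$\be(x)$, as a series of polynomials in $\be(x)$. We do the same for the
digits.

Let $\TT$ be the ring of power series in $t$ over $\CC$ that converge for
$|t| \leq 1$. For a series or matrix $G = \sum G_mt^m$, let $G^{(n)}$ be
obtained by raising all entries of the $G_m$ to the power $q^n$. Write
$\rho_\theta = \theta + g_1\tau + \dots + g_r\tau^r$, where $\tau$ is the
$q$-th power map. Let $\bw$ be the row vector of Anderson generating functions
\cite{Anderson}
\[
  w_i(t) := \sum_{n \geq 0} \be(b_i\theta^{-n-1})\,t^n \in \TT,
  \quad 1 \leq i \leq r.
\]
The functional equation of $\exp_\rho$ gives
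\begin{equation} \label{E:agf}
  (t-\theta^{q^n})\,\bw^{(n)} = \sum_{j=1}^r g_j^{q^n}\,\bw^{(n+j)},
  \quad n \geq 0.
\end{equation}
We use two standard facts (see \cite[\S 3.4]{CP}, \cite[\S 4.2]{Pellarin}).
First, $(\theta-t)\bw$ converges at $t = \theta$, with value $\tpi\bb$. Second,
the matrix $\Upsilon$ with rows $\bw, \bw^{(1)}, \dots, \bw^{(r-1)}$ lies in
$\GL_r(\TT)$.

By \eqref{E:agf}, $\Upsilon^{(1)} = \Theta\Upsilon$, where $\Theta$ is the
companion matrix with last row $g_r^{-1}(t-\theta, -g_1, \dots, -g_{r-1})$. Put
$\Psi := \Upsilon^{-1}$ and $\Theta_n := \Theta^{(n-1)}\cdots\Theta$. Then
\begin{equation} \label{E:Psi}
  \Upsilon^{(n)} = \Theta_n\Upsilon, \qquad \Psi = \Psi^{(n)}\Theta_n.
\end{equation}
Let $\cO \subseteq \oK(t)$ be the $\oK$-algebra generated by the functions
$(t-\theta^{q^i})^{-1}$, $i \geq 0$. Call $G = \sum G_mt^m$ \emph{rapid} if
there is $c > 0$ such that $\log|G_m| \leq -cq^{rm}$ for all large $m$. Here
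the absolute value of a matrix is the maximum over its entries. Rapid series
are entire.

\begin{lemma} \label{L:Psi}
With this notation:
\begin{enumerate}
\item[(a)] The entries of $\Theta_n^{-1}$ lie in $\cO$ and vanish to order at
least $\lfloor n/r \rfloor$ at $t = \infty$.
\item[(b)] The matrix $\Psi$ and the row vector
$\Lambda := (\theta-t)^{-1}\bb\Psi$ are rapid.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\Theta_n^{-1}$ expresses $\bw, \dots, \bw^{(r-1)}$ in terms of
$\bw^{(n)}, \dots, \bw^{(n+r-1)}$. It is found by repeatedly solving
\eqref{E:agf} for the lowest twist. Each step contributes a factor
$(t-\theta^{q^i})^{-1}$ and raises the twist by at most $r$. This proves (a).

Solving \eqref{E:agf} for the highest twist instead, we see that $\Theta_r$ has
degree at most $1$ in $t$. So \eqref{E:Psi} gives
$|\Psi_m| \leq C\max(|\Psi_m|,|\Psi_{m-1}|)^{q^r}$. As $\Psi_m \to 0$, we get
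$|\Psi_m| \leq C|\Psi_{m-1}|^{q^r}$ for large $m$, and hence $\Psi$ is rapid.
Next, multiply $\bw\Psi = (1,0,\dots,0)$ by $\theta-t$ and set $t = \theta$.
This gives $\bb\Psi(\theta) = 0$. Therefore
$\Lambda_m = -\sum_{l > m}\theta^{l-m-1}\bb\Psi_l$, and $\Lambda$ is rapid.
\end{proof}

Let $\bE(z)$ be the column vector with entries $\be(z)^{q^l}$, $0 \leq l < r$.
For a rapid row vector $G$ of length $r$, we set
\[
  [G](z) := \sum_{m \geq 0} G_m\,\bE(\theta^mz).
\]
For the Carlitz module and $z \in K_\infty$, identities like the first one
below appear in \cite[\S 5]{ABP}. We need them to converge on a neighborhood of
$K_\infty$.

\begin{proposition} \label{P:log}
If $G$ is rapid, then $[G](z)$ converges uniformly on
$|z|_{\mathrm{im}} \leq \varepsilon$ for some $\varepsilon > 0$. For
$x \in K_\infty$ and $n \geq 0$ we have, row by row,
\[
  \bdelta(\theta^nx) = [t^n\Psi](x), \qquad \{x\} = [\Lambda](x).
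\]
Moreover, $\tpi^{-1}$ is a $\oK$-linear combination of the entries of
$\Psi^{(1)}(\theta)$.
\end{proposition}

\begin{proof}
For $Y \geq 1$ there are $O(Y)$ elements of $\fn$ of absolute value at most
$Y$. The product expansion and the periodicity of $\be$ thus give
$\log|\be(z)| \leq C(1+|z|_{\mathrm{im}})$. Since $|\theta| = q^r$, it follows
that
\[
  \log|\bE(\theta^mz)| \leq C'(1+q^{rm}|z|_{\mathrm{im}}).
\]
This proves the convergence. Applying $\be$ to \eqref{E:frac} and raising to
the powers $q^l$ gives $\bE(x) = \sum_n\Upsilon_n\bdelta(\theta^nx)$ for
$x \in K_\infty$. Since $\Psi\Upsilon = 1$, we obtain $[\Psi] = \bdelta$ on
$K_\infty$. The first identity follows on replacing $x$ by $\theta^nx$, and the
second then follows from \eqref{E:frac}.

In particular $[\Lambda](z) = z$ near $0$. Differentiating at $0$, we find that
the first entry of $\Lambda(\theta)$ is $\tpi^{-1}$. By \eqref{E:Psi}, the
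first column of $\Psi$ is $(t-\theta)/g_r$ times the last column of
$\Psi^{(1)}$. So $\tpi^{-1}$ is the last entry of
$-g_r^{-1}\bb\Psi^{(1)}(\theta)$.
\end{proof}

The transcendence result that we use is the following.

\begin{theorem}[{Chang~\cite[Thm.~1.2]{Chang09}}] \label{T:Chang}
Let $\Phi \in \Mat_N(\oK[t])$ satisfy $\det\Phi(0) \neq 0$ and
$\det\Phi(\theta^{1/q^i}) \neq 0$ for all $i \geq 1$. Let $\psi$ be a column
vector of entire functions with $\psi^{(-1)} = \Phi\psi$. Then every
$\oK$-linear relation among the entries of $\psi(\theta)$ is the value at
$t = \theta$ of a $\oK[t]$-linear relation among the entries of $\psi$.
\end{theorem}

\begin{corollary} \label{C:criterion}
Let $\psi$ be a row vector of entire functions with $\psi = \psi^{(1)}W$, where
$W \in \Mat_N(\oK[t])$ and $\det W(0) \neq 0$. Put
$W_n := W^{(n-1)}\cdots W$, and suppose that $W_n^{-1} \to 0$ in the $1/t$-adic
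topology. Then every $\oK$-linear combination of the entries of $\psi(\theta)$
is zero or transcendental.
\end{corollary}

\begin{proof}
We have $\psi(\theta) = \psi^{(n)}(\theta)W_n(\theta)$, so we may replace
$(\psi,W)$ by $(\psi^{(n)},W^{(n)})$. This raises the zeros of $\det W$ to the
power $q^n$. Taking $n$ large, we may assume that
$\det W(\theta^{1/q^i}) \neq 0$ for all $i \geq 0$. Then Theorem~\ref{T:Chang}
applies to the transpose of $(1,\psi)$.

Suppose that some combination is a non-zero algebraic number. By that theorem,
the set $\mathcal{Y}$ of column vectors $Y \in \oK(t)^N$ with $\psi Y = 1$ is
non-empty. It is an affine subspace that does not contain $0$, so some
$\oK(t)$-linear form equals $1$ on all of it. On the other hand, twisting
$\psi Y = 1$ shows that $W_n^{-1}Y^{(n)} \in \mathcal{Y}$ for all $n$. Twisting
preserves degrees in $t$, so these vectors tend to $0$. This is a
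contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Trans}]
By Lemma~\ref{L:digits} and Proposition~\ref{P:log}, an element $\beta$ of
$\Span_{\oK}\cP(f)$ is a $\oK$-linear combination of numbers
\begin{equation} \label{E:basic}
  \langle [G_1]\cdots[G_s], f \rangle,
\end{equation}
where each $G_j$ is either $\Lambda$ or a row of some $t^n\Psi$. Write
$G_{j,l} = \sum_m G_{j,l,m}t^m$, $0 \leq l < r$, for the entries of $G_j$.
Integrating term by term, we see that \eqref{E:basic} equals
\[
  \frac{1}{\tpi} \sum_{l_1, \dots, l_s}\ \sum_{m_1, \dots, m_s \geq 0}
  D_{\mathbf{l}}(m_1, \dots, m_s) \prod_{j=1}^s G_{j,l_j,m_j},
\]
where
\[
  D_{\mathbf{l}}(m_1, \dots, m_s) := \tpi\,
  \biggl\langle \prod_{j=1}^s \be(\theta^{m_j}x)^{q^{l_j}}, f \biggr\rangle.
\]
We have $\be(\theta^mx) = \rho_{\theta^m}(\be(x))$ and $f$ is arithmetic, so
$D_{\mathbf{l}}$ takes values in $\oK$ by \eqref{E:coeff}.

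Apply Proposition~\ref{P:recurrence} to $(\theta,1,\dots,1)$. It gives a monic
$Q \in \FF_q[\theta][X]$ whose recurrence is satisfied by $D_{\mathbf{l}}$ in
each variable separately. Hence $D_{\mathbf{l}}$ is a $\oK$-linear combination
of the functions
\[
  \prod_{j=1}^s \binom{m_j}{e_j}\alpha_j^{m_j-e_j},
\]
where $\alpha_j$ is a root of $Q$ of multiplicity greater than $e_j$. (We put
$0^0 = 1$, and a factor with $m_j < e_j$ is zero.) Summing over $m_j$ produces
the $e_j$-th Taylor coefficient of $G_{j,l_j}$ at $\alpha_j$. This is a
$\oK$-linear combination of Taylor coefficients of entries of $\Psi$ at
$\alpha_j$, of order at most $e_j+1$.

We now realize all of these coefficients as values at the single point
$t = \theta$. Let $\Xi(\theta)$ be the companion matrix of $Q^2$, and let
$\Xi = \Xi(t)$ be the matrix over $\FF_q[t]$ obtained by replacing $\theta$
with $t$. Then
\[
  \Psi(\Xi) := \sum_{m \geq 0} \Psi_m \otimes \Xi^m
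\]
is entire in $t$. The Jordan form of $\Xi(\theta)$ shows that the Taylor
coefficients just mentioned are $\oK$-linear combinations of the entries of
$\Psi(\Xi)$ at $t = \theta$. We account for the factor $\tpi^{-1}$ by the last
assertion of Proposition~\ref{P:log}. Thus \eqref{E:basic} is a $\oK$-linear
combination of the entries of $Z(\theta)$, where
\[
  Z := \Psi^{(1)} \otimes \Psi(\Xi)^{\otimes s}.
\]
Twisting fixes $\Xi$, so \eqref{E:Psi} gives $Z = Z^{(1)}W$ with
\[
  W := \Theta^{(1)} \otimes \Theta(\Xi)^{\otimes s}, \qquad
  W_n^{-1} = (\Theta_n^{-1})^{(1)} \otimes \Theta_n^{-1}(\Xi)^{\otimes s}.
\]

We check the hypotheses of Corollary~\ref{C:criterion} for $W$. Up to a
non-zero constant, $\det W$ is a product of powers of $t-\theta^q$ and
$\det(\Xi-\theta)$. The eigenvalues of $\Xi(0)$ lie in $\overline{\FF}_q$, so
$\det W(0) \neq 0$. Next, extend the $1/t$-adic valuation to an algebraic
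closure of $\oK(\!(1/t)\!)$. An eigenvalue $\alpha$ of $\Xi$ is algebraic over
$\FF_q(t)$, so it has either a pole or a residue in $\overline{\FF}_q$. In both
cases each $(\alpha-\theta^{q^i})^{-1}$ is integral. The algebra $\cO$ is
stable under hyperderivatives, so all Taylor coefficients at $\alpha$ of all
$\varphi \in \cO$ are integral. By the Jordan form of $\Xi$, the set
$\{\varphi(\Xi) : \varphi \in \cO\}$ is bounded. Now Lemma~\ref{L:Psi}(a) shows
that $\Theta_n^{-1}(\Xi)$ stays bounded and that
$(\Theta_n^{-1})^{(1)} \to 0$. Hence $W_n^{-1} \to 0$.

Finally, concatenate the rows of the finitely many matrices $Z$ needed for
$\beta$ into one row vector $\psi$. It satisfies a block diagonal system whose
blocks are the matrices $W$. By Corollary~\ref{C:criterion}, $\beta$ is zero or
transcendental. The assertion about $L(f,j)$ now follows from
Theorem~\ref{T:Rational}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Main}]
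By hypothesis $\cP(f) \subseteq F\varpi$, so $L(f,j) \in F\varpi$ by
Theorem~\ref{T:Rational}. By Theorem~\ref{T:Teit} we have $\cP(f) \neq 0$.
Hence $\varpi \in \Span_{\oK}\cP(f)$, and Theorem~\ref{T:Trans} applies.
\end{proof}

The Hecke operators and $\GL_2(A)$ preserve the $K$-structure given by
\eqref{E:lattice}. A line cut out by a group, a type, and a system of
eigenvalues is therefore defined over the field of eigenvalues. This justifies
the remark following Corollary~\ref{C:Main}.

\section{Examples} \label{S:examples}
The first example is a family in which both theorems can be checked by hand.
The second applies Theorem~\ref{T:Rational} to automorphic forms. The third
shows that its hypothesis on poles is needed.

\begin{example} \label{Ex:Petrov}
Let $\fn = A = \FF_q[\theta]$, and let $\rho$ be the Carlitz module. For
$k > 2$ with $k \equiv 2 \pmod{q-1}$, Petrov~\cite{Petrov} showed that
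\[
  f_k(z) := \sum_{a \text{ monic}} \frac{a^{k-1}}{\be(az)}
\]
is a cusp form of weight $k$ and level one. It is arithmetic. The function
$1/\be(az)$ has simple poles at the points $b/a$, $b \in A$, with residue
$1/(a\tpi)$. Such a point lies in $U_1$ exactly when $b$ is monic of the same
degree as $a$. Let $\sigma_d(n)$ be the sum of $a^n$ over the monic $a$ of
degree $d$. Then
\[
  L(f_k,j) = \frac{1}{\tpi}\sum_{d \geq 0} \sigma_d(k-1-j)\,\sigma_d(j-1),
  \quad j \in \ZZ.
\]
At least one of the two exponents is non-negative, and the corresponding power
sum vanishes for large $d$. So $L(f_k,j) \in K\tpi^{-1}$ for every $j$. The
same calculation on other balls gives $\cP(f_k) = K\tpi^{-1}$. For $k = q+1$, a
critical value and a non-critical value are
\[
  L(f_{q+1},1) = \frac{1}{\tpi}, \qquad
  L(f_{q+1},2q-1) = \frac{1}{\tpi}
  \biggl( 1 - \frac{1}{(\theta^q-\theta)^{q-1}} \biggr).
\]
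\end{example}

\begin{example}
Let $c$ be a $\ZZ$-valued $\Gamma(\fn)$-invariant harmonic cocycle. For
instance, $c$ could come from an elliptic curve over $K$ with split
multiplicative reduction at $\infty$ (see \cite{GR}). Its reduction modulo $p$
is an $\FF_p$-valued measure $\mu$. By Theorem~\ref{T:Teit}, $\mu = \mu_f$ for
a form $f$ of weight $2$ with $\cP(f) \subseteq K$. By \eqref{E:growth}, its
integrals are limits of ordinary Riemann sums, so at first sight they are just
elements of $K_\infty$. Although the only critical integer is $j = 1$,
Theorem~\ref{T:Rational} gives
\[
  \int_{U_1} x^n\,d\mu(x) \in K \quad \text{for all } n \in \ZZ.
\]
\end{example}

\begin{example}
Let $f = f_{q+1}$ be as in Example~\ref{Ex:Petrov}, and let
$\zeta \in \FF_{q^2} \setminus \FF_q$. The residue theorem and the substitution
$z \mapsto -1/z$ give
\[
  f(\zeta) = \int_{|x| \leq 1} \frac{d\mu_f(x)}{\zeta-x}
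  + \int_{|x| < 1} \frac{x^q\,d\mu_f(x)}{1+\zeta x}.
\]
Up to sign, $f^{q-1}$ is the normalized discriminant form \cite{Gekeler88}.
Since $A\zeta+A = \FF_{q^2}[\theta]$, the value $f(\zeta)$ is a non-zero
algebraic multiple of $(\tpi_2/\tpi)^{q+1}$, where $\tpi_2$ is the Carlitz
period for $\FF_{q^2}[\theta]$. The numbers $\tpi$ and $\tpi_2$ are
algebraically independent \cite{CPY}. So at least one of the two integrals lies
outside $\Span_{\oK}\cP(f) = \oK\tpi^{-1}$. Thus Theorem~\ref{T:Rational} does
not extend to poles in $\PP^1(\oK)$, even with $\oK$ as the field of
coefficients.
\end{example}

\end{document}
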